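# Minimax reconstruction of partially observed functional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kneip and Liebl estimated the best linear reconstruction of a partially observed curve from $n$ curves, each measured with noise at $m$ points. We improve their rate by a polynomial factor in every sampling regime, using only part of their assumptions. For independent curves of bounded kurtosis, we determine the exact minimax rate, $\min(m,n)^{-(\alpha-1)/(2\alpha)}$, where $\alpha$ is the decay exponent of the eigenvalues. The estimator attaining it needs no eigenvalue gaps, no knowledge of $\alpha$, and no relation between $m$ and $n$.

## 1. The problem and previous results

Let $X$ be a continuous random function on $[0,1]$ with continuous mean $\mu$ and continuous covariance. Let $O\subset[0,1]$ be a closed interval. Write $(\lambda_k,\phi_k)$ for the eigenpairs with $\lambda_k>0$ of the covariance operator $\Gamma$ of $X|_O$, and $\xi_k$ for the centred scores. Put $\tilde\phi_k(u)=\mathbb E[\xi_kX(u)]/\lambda_k$, which equals $\phi_k(u)$ on $O$. The optimal linear reconstruction of Kneip and Liebl [1] is

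$$L(u)=\mu(u)+\sum_k\xi_k\tilde\phi_k(u).$$

It is the $L^2(\mathbb P)$-projection of $X(u)$ onto the closed span of $1$ and $\{X(t):t\in O\}$. Rates are stated under the following condition, where $\alpha>1$.

**(Pol)** $\lambda_k\le Bk^{-\alpha}$ and $\sup_u|\tilde\phi_k(u)|\le B$ for all $k$.

The main estimation theorem of [1], Theorem 4.2, assumes (Pol), lower bounds on the eigenvalues and their gaps, $C^2$ smoothness, weak dependence, and $m\asymp n^\theta$. With $K$ principal components, it bounds the pointwise error by

$$O_P\Big(K^{-(\alpha-1)/2}+Km^{-1/2}+K^{(\alpha+5)/2}\max\{n^{-1/2},(nm^2)^{-1/3}\}\Big).$$

Balancing the first term against each of the others shows that no choice of $K$ does better than the first row below. Corollary 4.1 of [1] gives $m^{-(\alpha-1)/(2\alpha+4)}$ for $\theta\le1/2$.

| Result | Error rate |
|---|---|
| [1], any $K$ | at best $m^{-\frac{\alpha-1}{2\alpha+2}}+n^{-\frac{\alpha-1}{4\alpha+8}}$ |
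| Theorem 2 (assumptions of [1]) | $m^{-\frac{\alpha-1}{2\alpha}}+n^{-\frac{\alpha-1}{4\alpha+2}}$ |
| Theorem 1 (independence, bounded kurtosis) | $m^{-\frac{\alpha-1}{2\alpha}}+n^{-\frac{\alpha-1}{2\alpha}}$, optimal by Theorem 3 |

The other relevant results known to me are these.

- Kraus [2] treated ridge reconstruction with a Hilbert–Schmidt target. Kraus and Stefanucci [3] proved asymptotic optimality without that restriction, for continuously observed fragments.
- Ofner and Hörmann [4] obtained uniform rates for a factor-model estimator on a common grid. I recall no minimax result there and cannot quote their exponents. Our results include grids and the supremum norm, and Theorem 3 excludes a better exponent for any estimator over our class.
- Sharp rates in functional linear regression [5, 6], including with discrete data [7], require a square-integrable slope. Here that means $\sum_k\tilde\phi_k(u)^2<\infty$, which generally fails [1].
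- Each exponent in Theorem 1 is familiar from an idealised problem: filtering with known covariance for $m$ [8], and misspecified kernel regression with exactly observed predictors for $n$ [9]. What is new is attaining both at once when the law is unknown and every curve is discrete and noisy.

The literature is cited from memory, and the novelty claims are relative to it.

## 2. Estimator and results

We observe $Y_{ij}=X_i(t_{ij})+\varepsilon_{ij}$ for $i=0,\dots,n$. Each $X_i$ has the law of $X$. The errors are i.i.d., centred, and independent of the curves. The *target* $X_0$ has observation window $O$, and the *training curves* $X_1,\dots,X_n$ have window $[0,1]$. We estimate $L_0$, the reconstruction of $X_0$.

The design is deterministic and may vary with $i$. Section 5 reduces the random windows and designs of [1] to this setting.

Write $\|F\|_q=(\mathbb E|F|^q)^{1/q}$, also for Hilbert-valued $F$. Let $\mathcal G$ be the closed span in $L^2(\mathbb P)$ of $1$ and $\{X(t):t\in[0,1]\}$. All upper bounds assume:

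**(Lip)** $\|X(t)\|_2\le B$, $\|X(s)-X(t)\|_2\le B|s-t|$, and $\|\varepsilon\|_2\le B$.

**(Des)** $|O|\ge1/B$. For each curve, every interval $I$ in its window with $|I|\ge m^{-2/3}$ contains at least $m|I|/B$ of its design points.

We use the following only when stated.

**(Kur)** $\|\varepsilon\|_4\le B$, and $\|F\|_4\le B\|F\|_2$ for all $F\in\mathcal G$.

**(Sub)** $\|\varepsilon\|_q\le B\sqrt q$ and $\|F\|_q\le B\sqrt q\|F\|_2$ for all $F\in\mathcal G$ and $q\ge2$.

**(Dep)** For all points $s_i,t_i$, both $\sum_{i=1}^nX_i(s_i)$ and $\sum_{i=1}^nX_i(s_i)X_i(t_i)$ have variance at most $Bn$.

Condition (Kur) is the usual kurtosis condition, as in [6]. Gaussian models satisfy (Kur) and (Sub).

Limits are taken as $N=\min(m,n)\to\infty$. In upper bounds, constants and $O_P$ statements are uniform over laws and designs with given $B$ (and $\alpha$).

### The estimator

Fix an integer $1\le p\le\sqrt m$ and put $\rho=p^{-2}$. Number the observations of each curve from left to right.

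Cut $O$ into $p$ equal cells. Let $W_i$ be the step function whose value on a cell is the mean of the odd-numbered observations of curve $i$ there. Define $W_i'$ likewise from the even-numbered ones. Put $w_i=(1,W_i)$ and $w_i'=(1,W_i')$. These lie in $H=\mathbb R\oplus L^2(O)$, whose norm we write as $|\cdot|$.

Also cut $[0,1]$ into $p$ equal cells. For $i\ge1$, let $T_i(u)$ be the mean of the even-numbered observations in the cell containing $u$. Given a subspace $V\subset H$ and an average $\operatorname{av}$ over training curves, set

$$\hat b_u=\arg\min_{v\in V}\big\{\operatorname{av}(T_i(u)-\langle w_i,v\rangle)^2+\rho|v|^2\big\},\qquad \hat L(u)=\langle w_0,\hat b_u\rangle. \tag{1}$$

The **ridge estimator** takes $V=H$ and averages over all training curves.

The **screened estimator** takes $p=\lfloor\sqrt N\rfloor$ and splits the training curves into two halves, with averages $\operatorname{av}_1$ and $\operatorname{av}_2$. It uses $\operatorname{av}_2$ in (1). The space $V$ is spanned by the eigenvectors with eigenvalue greater than $\rho$ of

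$$\check\Sigma=\tfrac12\operatorname{av}_1(w_i\otimes w_i'+w_i'\otimes w_i).$$

### Results

Define

$$d(\rho)=1+\sum_k\frac{\lambda_k}{\lambda_k+\rho},\qquad A(\rho)=\rho+\sup_u\sum_k\frac{\rho\lambda_k\tilde\phi_k(u)^2}{\lambda_k+\rho}.$$

By Lemma 2, $A(\rho)\to0$ as $\rho\to0$, with no assumption on eigenvalues or eigenfunctions.

**Theorem 1.** Let the curves be independent and assume (Kur). The screened estimator satisfies

$$\sup_{u\in[0,1]}\mathbb E\big[(\hat L(u)-L_0(u))^2\mid\text{training data}\big]=O_P(A(1/N)).$$

If (Sub) also holds, then

$$\sup_{u\in[0,1]}|\hat L(u)-L_0(u)|=O_P\big(\sqrt{A(1/N)\log N}\big).$$

Under (Pol), the pointwise rate is therefore $N^{-(\alpha-1)/(2\alpha)}$, and the uniform rate is $\sqrt{\log N}$ times this.

**Theorem 2.** Assume (Dep). The target may depend on the training curves arbitrarily. If $n\rho^2\to\infty$, the ridge estimator satisfies, for each $u\in[0,1]$,

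$$|\hat L(u)-L_0(u)|^2=O_P\Big(A(\rho)\Big\{1+\frac{d(\rho)}{n\rho^2}\Big\}\Big).$$

Under (Pol), the choice $p=\lfloor\min\{m^{1/2},n^{\alpha/(4\alpha+2)}\}\rfloor$ gives

$$|\hat L(u)-L_0(u)|=O_P\big(m^{-\frac{\alpha-1}{2\alpha}}+n^{-\frac{\alpha-1}{4\alpha+2}}\big). \tag{2}$$

In particular, (2) is attained under the assumptions of [1, Theorem 4.2].

**Theorem 3.** Let the curves be independent and the errors $N(0,1)$. Let the target have at most $m$ design points, and let the training designs be arbitrary. Fix $\alpha>3$, $O$, a point $u_*\in[0,1]\setminus O$, and a sufficiently large $B$. Below, $\tilde L$ is an arbitrary estimator.

**(a)** With the supremum taken over Gaussian laws satisfying (Lip) and (Pol),

$$\lim_{c\downarrow0}\liminf_{N\to\infty}\inf_{\tilde L}\sup\mathbb P\big(|\tilde L(u_*)-L_0(u_*)|>cN^{-\frac{\alpha-1}{2\alpha}}\big)=1.$$

**(b)** Over all laws satisfying (Lip), (Pol) and $\sup_t\|X(t)\|_4\le B$, the same statement holds with rate $n^{-(\alpha-1)/(4\alpha-2)}$.

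**(c)** There are a fixed law in the class of (a) and $c>0$ such that every estimator satisfies

$$\mathbb P\big(\sup_u|\tilde L(u)-L_0(u)|>cm^{-\frac{\alpha-1}{2\alpha}}\sqrt{\log m}\big)\to1.$$

**(d)** Fix any Gaussian law satisfying (Lip) with $\Gamma\ne0$. Let the target design be i.i.d. with bounded density. Every estimator, even one that knows the law, satisfies

$$A(1/m)=O_P\Big(\sup_u\mathbb E\big[(\tilde L(u)-L_0(u))^2\mid\text{training data, design}\big]\Big).$$

Thus the pointwise rate of Theorem 1 is minimax for all $m,n$, and its uniform rate is minimax, logarithm included, when $m\le n$. For $m\le n$, part (d) shows that it also matches in order an oracle that knows the Gaussian law. Theorem 2 is minimax when $m\le n^{\alpha/(2\alpha+1)}$. Part (b) shows that (Kur) cannot be replaced by bounded fourth moments.

The smoothing rate $m^{-2/5}$ is beaten in [1, Corollary 4.1] when $\alpha>13$ and $m\lesssim\sqrt n$. Theorem 1 beats it when $\alpha>5$ and $m\lesssim n$.

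**Borrowed ideas.** The effective dimension $d$ and regularised covariance comparisons come from ridge regression theory [10]. Thresholding the spectrum of noisy regressors appears in [11]. Multiplying distinct observations to remove noise bias is standard [12]. Lemma 3 is a version of the van Trees argument [13], and part (d) adapts known bounds for noisy Gaussian approximation [8].

## 3. Preliminaries

Put $Z_i=X_i-L_i$. Projections are contractions, so $L$ and $Z$ satisfy the bounds on $X$ in (Lip). We use their continuous versions, which exist by Kolmogorov's criterion.

Let $x_i=(1,X_i|_O)$, and decompose

$$w_i=x_i+D_i+e_i,\qquad \bar w_i=x_i+D_i,\qquad T_i(u)=X_i(u)+\delta_i(u)+\eta_i(u).$$

Here $e_i,\eta_i$ are the averaged measurement errors, and $D_i,\delta_i$ are the discretisation errors. Primes denote the corresponding parts of $w_i'$. The odd–even split makes $e_i$ independent of $(X_i,e_i',\eta_i)$. Since $\bar w_i$ is affine in the values of $X_i$ on $O$,

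$$\mathbb E[Z_i(u)\bar w_i]=0. \tag{3}$$

Put $\Sigma=\mathbb E(x_0\otimes x_0)$ and $S=\Sigma+\rho I$. Write $|v|_S^2=\langle v,Sv\rangle$, and similarly for other positive operators. Define the deterministic function

$$\mathcal E_u(v)=\|L_0(u)-\langle x_0,v\rangle\|_2^2+\rho|v|^2.$$

It satisfies

$$\mathcal E_u(v+h)\le2\mathcal E_u(v)+2|h|_S^2. \tag{4}$$

We abbreviate $A=A(\rho)$ and $d=d(\rho)$.

**Lemma 1.** For large $N$ and deterministic $v\in H$, the following bounds hold with $q=2$. Under (Kur) they hold with $q=4$. Under (Sub) they hold for all $q\ge2$, with $C\sqrt q$ in place of $C$.

$$\|D_i\|_q+\|\delta_i(u)\|_q\le C\sqrt\rho, \tag{5}$$

$$\|\langle e_i,v\rangle\|_q\le C\sqrt\rho\,|v|,\qquad \|e_i\|_q+\|\eta_i(u)\|_q\le Cp^{-1/2}, \tag{6}$$

$$\|S^{-1/2}x_i\|_q+\|S^{-1/2}\bar w_i\|_q\le C\sqrt d, \tag{7}$$

$$\|L_i(u)-\langle w_i,v\rangle\|_q\le C\sqrt{\mathcal E_u(v)}. \tag{8}$$

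The same bounds hold for primed quantities.

*Proof.* The variables $D_i(t)$ and $\delta_i(u)$ are averages of increments of $X_i$ over distances at most $1/p$. Minkowski's inequality gives (5).

For large $m$, each cell $I$ contains $\nu_I\ge m|I|/(3B)\ge cp$ observations of a given parity. Independent centred errors satisfy $\|\sum c_j\varepsilon_j\|_q\le C(\sum c_j^2)^{1/2}$. For $q=2,4$ this follows by expansion. Under (Sub) it is the standard sub-Gaussian bound, with constant $C\sqrt q$. For $\langle e_i,v\rangle$ we have

$$\sum c_j^2=\sum_I\nu_I^{-1}\Big(\int_Iv\Big)^2\le 3B|v|^2/m\le C\rho|v|^2.$$

For $e_i(t)$ and $\eta_i(u)$ we have $\sum c_j^2\le C/p$. This proves (6).

Let $\bar x=\mathbb Ex_i$, so that $\Sigma=\bar x\otimes\bar x+(0\oplus\Gamma)$. Inversion reverses the operator order. Hence

$$|S^{-1/2}\bar x|\le1,\qquad |S^{-1/2}(x_i-\bar x)|^2\le\sum_k\frac{\xi_{ik}^2}{\lambda_k+\rho}.$$

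Minkowski's inequality in $L^{q/2}$, together with (5) and $S\succeq\rho I$, gives (7).

For (8), apply the moment assumption to $L_i(u)-\langle x_i,v\rangle$, and apply (5) and (6) to $\langle D_i+e_i,v\rangle$. ∎

**Lemma 2.** For $0<\rho\le1$:

1. For every $u$ there is a deterministic $b_u\in H$ with $\mathcal E_u(b_u)\le CA$.
2. $\rho d\le A$ and $d\le C\rho^{-1/3}$.
3. $A(\rho)/\rho$ is nonincreasing, and $A(\rho)\to0$ as $\rho\to0$.
4. Under (Pol), $d\le C\rho^{-1/\alpha}$ and $A\le C\rho^{1-1/\alpha}$.

*Proof.* Let $a_\rho(u)$ be the sum in the definition of $A$.

1. Take $\beta=\sum_k\frac{\lambda_k}{\lambda_k+\rho}\tilde\phi_k(u)\phi_k$ and $b_u=(\mu(u)-\int_O\mu\beta,\ \beta)$. Direct calculation gives $\|L_0(u)-\langle x_0,b_u\rangle\|_2^2+\rho|\beta|^2=a_\rho(u)$. Also $|b_u|^2\le C(1+|\beta|^2)$.

2. We have $\int_Oa_\rho=\rho(d-1)$ and $|O|\le1$, so $\rho d\le A$. Approximating $X-\mu$ by step functions with $k$ cells gives $\sum_{j>k}\lambda_j\le B^2/k^2$, by the best-basis property. Thus $d\le1+k+B^2/(k^2\rho)$. Take $k=\lceil\rho^{-1/3}\rceil$.

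3. Monotonicity is immediate. By Bessel's inequality, $\sum_k\lambda_k\tilde\phi_k(u)^2\le B^2$, and $\sqrt{a_\rho}$ is $B$-Lipschitz. Dominated convergence gives $a_\rho\to0$ pointwise. The Lipschitz bound makes the convergence uniform.

4. Use $\sum_k\min\{1,Bk^{-\alpha}/\rho\}\le C\rho^{-1/\alpha}$. ∎

## 4. Proof of Theorem 1

Here $1/N\le\rho\le4/N$, so $A\le4A(1/N)$ and $d/n\le A$. Put $\hat\Sigma=\operatorname{av}_2w_i\otimes w_i$ and $\hat S=\hat\Sigma+\rho I$. Let $P_V$ be the orthogonal projection onto $V$.

The proof never estimates individual eigenfunctions. It uses only that $V$ has small dimension and that every direction orthogonal to $V$ has small second moment.

**Step 1: covariance comparisons.** For either half of the sample, independence and (7) give

$$\mathbb E\big\|S^{-1/2}(\operatorname{av}x_i\otimes x_i-\Sigma)S^{-1/2}\big\|_{HS}^2\le Cd^2/n\le CN^{-1/3}.$$

Thus $\operatorname{av}x_i\otimes x_i\succeq(\Sigma-\rho I)/2$ with probability tending to one.

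By (5), $\|\operatorname{av}D_i\otimes D_i\|_{op}\le\operatorname{av}|D_i|^2=O_P(\rho)$. By (6), $\mathbb E(e_i\otimes e_i)\preceq C\rho I$. Since $n\ge p^2$, (6) also gives

$$\mathbb E\|\operatorname{av}(e_i\otimes e_i-\mathbb E\,e_i\otimes e_i)\|_{HS}^2+\mathbb E\|\operatorname{av}e_i\otimes e_i'\|_{HS}^2\le\frac C{np^2}\le C\rho^2. \tag{9}$$

Therefore $\|\operatorname{av}(D_i+e_i)\otimes(D_i+e_i)\|_{op}=O_P(\rho)$, and likewise with primes.

Now use the inequality $(y+z)(y+z')\ge\frac12y^2-\frac32(z^2+z'^2)$. Take $y=\langle x_i,v\rangle$, $z=\langle D_i+e_i,v\rangle$, and either $z'=\langle D_i'+e_i',v\rangle$ or $z'=z$. Averaging gives

$$\Sigma\preceq4\check\Sigma+O_P(\rho)I,\qquad \Sigma\preceq4\hat\Sigma+O_P(\rho)I.$$

On $V^\perp$ we have $\check\Sigma\preceq\rho I$. Hence there are variables $\Lambda_1,\Lambda_2\ge1$, both $O_P(1)$, with $\Lambda_1$ determined by the first half, such that

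$$|v|_S^2\le\Lambda_1\rho|v|^2\quad(v\perp V),\qquad |v|_S^2\le\Lambda_2|v|_{\hat S}^2\quad(v\in H). \tag{10}$$

**Step 2: $\mathbb E\dim V\le Cd$.** For every $\epsilon>0$,

$$(y+z)(y'+z')\le C_\epsilon(y^2+y'^2)+\epsilon(z^2+z'^2)+zz'.$$

Apply this with $y=\langle\bar w_i,v\rangle$, $z=\langle e_i,v\rangle$ and their primed versions. By (6), we can fix $\epsilon$ so that $\epsilon\,\mathbb E(z^2+z'^2)\le\rho|v|^2/2$. Then (9) gives

$$\check\Sigma\preceq C\operatorname{av}_1(\bar w_i\otimes\bar w_i+\bar w_i'\otimes\bar w_i')+\tfrac\rho2I+F,\qquad \mathbb E\|F\|_{HS}^2\le C\rho^2, \tag{11}$$

for a self-adjoint random operator $F$.

Let $\Pi$ be the spectral projection of $\Sigma$ for $[0,\rho]$. By (7), $\operatorname{tr}(S^{-1}\Sigma)\le Cd$. So the range of $\Pi$ has codimension at most $Cd$, and $\operatorname{tr}(\Pi\Sigma)\le C\rho d$. With (5), this gives $\mathbb E(|\Pi\bar w_i|^2+|\Pi\bar w_i'|^2)\le C\rho d$.

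Put $k=\dim(V\cap\operatorname{ran}\Pi)\ge\dim V-Cd$. Sum (11) over an orthonormal basis of this intersection:

$$k\rho\le C\operatorname{av}_1(|\Pi\bar w_i|^2+|\Pi\bar w_i'|^2)+k\rho/2+\sqrt k\,\|F\|_{HS}.$$

The last term is at most $k\rho/4+\|F\|_{HS}^2/\rho$. Taking expectations gives $\mathbb Ek\le Cd$, which proves the claim.

**Step 3: residuals.** Moments in this step are conditional on the first half. Let $u_1,\dots,u_p$ be the midpoints of the cells of $[0,1]$, and put $v_r=P_Vb_{u_r}$. Lemma 2, (4) and (10) give

$$\mathcal E_{u_r}(v_r)\le C\Lambda_1A. \tag{12}$$

Write $T_i(u_r)-\langle w_i,v_r\rangle=s_{ir}+z_{ir}$, where

$$s_{ir}=\delta_i(u_r)+L_i(u_r)-\langle w_i,v_r\rangle,\qquad z_{ir}=Z_i(u_r)+\eta_i(u_r).$$

By (5), (8) and (12), $\|s_{ir}\|_4^2\le C\Lambda_1A$. An expected maximum is at most the largest mean plus the square root of the sum of the variances. Hence

$$\mathbb E\max_r\operatorname{av}_2s_{ir}^2\le C\Lambda_1A\,(1+\sqrt{p/n})\le C\Lambda_1A. \tag{13}$$

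For a family $z=(z_i)$, define the seminorm

$$M(z)=|S^{-1/2}\operatorname{av}_2z_i\bar w_i|+\rho^{-1/2}|P_V\operatorname{av}_2z_ie_i|.$$

For $h\in V$ we have $|\operatorname{av}_2z_i\langle w_i,h\rangle|\le M(z)|h|_S$.

Suppose $z_i$ depends only on $X_i$ and its even-numbered errors, with $\mathbb E z_i\bar w_i=0$ and $\|z_i\|_4\le\tau$. Both averages in $M(z)$ then have independent centred terms. Use Cauchy–Schwarz and (7) for the first. For the second, use independence and $\mathbb E|P_Ve_i|^2\le C\rho\dim V$. This gives

$$\|M(z)\|_2\le C\tau\sqrt{(d+\dim V)/n}.$$

By (3), (6) and (Kur), this bound applies to:

- $Z_i(u_1)$, with $\tau=C$;
- $Z_i(u_{r+1})-Z_i(u_r)$, with $\tau=C/p$;
- $\eta_i(u_r)$, with $\tau=Cp^{-1/2}$.

Moreover,

$$\max_rM(z_{\cdot r})\le M(Z(u_1))+\sum_{r<p}M\big(Z(u_{r+1})-Z(u_r)\big)+\Big(\sum_rM(\eta(u_r))^2\Big)^{1/2}.$$

Together with Step 2, this shows that, unconditionally,

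$$\max_rM(z_{\cdot r})=O_P(\sqrt{d/n})=O_P(\sqrt A). \tag{14}$$

**Step 4: the mean square bound.** Put $h_r=\hat b_{u_r}-v_r\in V$. The normal equations of (1) give

$$|h_r|_{\hat S}^2=\operatorname{av}_2(s_{ir}+z_{ir})\langle w_i,h_r\rangle-\rho\langle v_r,h_r\rangle.$$

By Cauchy–Schwarz and (10),

$$|h_r|_{\hat S}\le\big(\operatorname{av}_2s_{ir}^2+\rho|v_r|^2\big)^{1/2}+\sqrt{\Lambda_2}\,M(z_{\cdot r}).$$

Thus (10) and (12)–(14) give $\max_r|h_r|_S^2=O_P(A)$. By (4),

$$\max_r\mathcal E_{u_r}(\hat b_{u_r})=O_P(A). \tag{15}$$

For $u$ in cell $r$, we have $\hat L(u)=\hat L(u_r)$ and $\|L_0(u)-L_0(u_r)\|_2^2\le B^2\rho\le B^2A$. Applying (8) conditionally on the training data proves the first assertion.

**Step 5: the uniform bound.** Assume (Sub), condition on the training data, and take $q=2+\log p$. By (8),

$$\big\|\max_r|\hat L(u_r)-L_0(u_r)|\big\|_q\le Cp^{1/q}\sqrt q\,\max_r\mathcal E_{u_r}(\hat b_{u_r})^{1/2}.$$

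Within one cell, each of the $2^j$ dyadic increments of $L_0$ at level $j$ has $L^q$ norm at most $C\sqrt q\,2^{-j}/p$. The oscillation of $L_0$ on that cell therefore has $L^q$ norm at most

$$C\sqrt q\,p^{-1}\sum_{j\ge0}2^{j/q-j}\le C\sqrt{q\rho}.$$

Taking the maximum over cells costs a factor $p^{1/q}\le e$. Now (15) gives the second assertion. The rates under (Pol) follow from Lemma 2. ∎

## 5. Proof of Theorem 2

Fix $u$. The ridge coefficient is $\hat b=\hat S^{-1}\hat g$, where $\hat S=\operatorname{av}w_i\otimes w_i+\rho I$ and $\hat g=\operatorname{av}T_i(u)w_i$. Put $\bar T_i=X_i(u)+\delta_i(u)$, and define

$$S^*=\mathbb E[\operatorname{av}\bar w_i\otimes\bar w_i]+\operatorname{av}e_i\otimes e_i+\rho I,\qquad g^*=\mathbb E[\operatorname{av}\bar T_i\bar w_i],\qquad b^*=(S^*)^{-1}g^*.$$

Keeping the empirical noise term in $S^*$ avoids fourth moments of the errors. The vector $b^*$ depends only on the training errors, so it is independent of $(X_0,w_0)$.

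**Step 1: $b^*$ predicts well.** By (3), $b^*$ minimises

$$Q(v)=\operatorname{av}\|L_i(u)+\delta_i(u)-\langle\bar w_i,v\rangle\|_2^2+\operatorname{av}\langle e_i,v\rangle^2+\rho|v|^2.$$

By (5), $\mathcal E_u(v)\le C(Q(v)+\rho)$ for every $v$. By (5), (6) and Lemma 2, $\mathbb EQ(b_u)\le CA$. Since $Q(b^*)\le Q(b_u)$, we obtain $\mathbb E\,\mathcal E_u(b^*)\le CA$. With (8), this yields

$$L_0(u)-\langle w_0,b^*\rangle=O_P(\sqrt A),\qquad 1+|b^*|=O_P(\sqrt{A/\rho}). \tag{16}$$

**Step 2: $\hat b$ is close to $b^*$.** We have

$$\Delta:=\hat S-S^*=\operatorname{av}(\bar w_i\otimes\bar w_i-\mathbb E\,\bar w_i\otimes\bar w_i)+\operatorname{av}(\bar w_i\otimes e_i+e_i\otimes\bar w_i),$$

$$\hat g-g^*=\operatorname{av}(\bar T_i\bar w_i-\mathbb E\,\bar T_i\bar w_i)+\operatorname{av}(\bar T_ie_i+\eta_i(u)w_i).$$

In each line, every coordinate or kernel value of the first average is zero or a convex combination of centred averages of the kind in (Dep). Its variance is therefore at most $B/n$. Given the curves, the second average has independent centred terms, and their unconditional second moments are bounded. Hence

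$$\mathbb E\|\Delta\|_{HS}^2+\mathbb E|\hat g-g^*|^2\le C/n.$$

By (5), $S\preceq CS^*$. Since $n\rho^2\to\infty$, we have $\|\Delta\|_{op}\le\rho/2$ with probability tending to one. On that event, $\hat S\succeq S^*/2\succeq cS$.

Put $h=\hat b-b^*=\hat S^{-1}(\hat g-g^*-\Delta b^*)$. On the same event, (16) gives

$$|h|_S^2\le C|h|_{\hat S}^2\le C\rho^{-1}|\hat g-g^*-\Delta b^*|^2=O_P\Big(\frac A{n\rho^2}\Big).$$

**Step 3: conclusion.** Whatever the dependence between $X_0$ and $h$, (7) gives

$$|\langle\bar w_0,h\rangle|\le|S^{-1/2}\bar w_0|\,|h|_S=O_P(\sqrt d)\,|h|_S.$$

Since $e_0$ is independent of $h$, (6) gives $\langle e_0,h\rangle=O_P(1)|h|_S$. Adding (16) proves the first bound.

For the stated $p$, we have $\rho\asymp\max\{m^{-1},n^{-\alpha/(2\alpha+1)}\}$. Then $n\rho^2\to\infty$ and $d/(n\rho^2)\le C$. Lemma 2 now gives (2).

**Step 4: the model of [1].** In that model the windows and designs are random and independent of the curves. Given its window, each curve has at least $m$ i.i.d. design points with density at least $d_{\min}>0$. The windows form a stationary ergodic sequence (we read A1 of [1] as applying to the two endpoints jointly). A window equals the whole domain with positive probability.

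Take the target from this sample, and use the other curves with complete windows for training. By the ergodic theorem, there are at least $cn$ of them with probability tending to one.

Cut each relevant window into equal pieces of length between $m^{-2/3}/8$ and $m^{-2/3}/4$. By Chernoff's bound, every piece $J$ of every such curve contains at least $d_{\min}m|J|/2$ points, except with probability at most $Cnm^{2/3}e^{-cm^{1/3}}$. This tends to zero because $m\asymp n^\theta$. Whole pieces cover at least half of any interval of length at least $m^{-2/3}$, so (Des) follows.

Now condition on the windows and designs. The geometric covariance bounds in A1 give (Dep) for any subset of the curves. The $C^2$ mean and covariance $\gamma$ in A3 give (Lip), because

$$\operatorname{Var}(X(t)-X(s))=\int_s^t\!\int_s^t\partial_1\partial_2\gamma.$$

Finally, A6 and A7 imply (Pol). Our bounds are uniform over designs, so (2) holds. ∎

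## 6. Proof of Theorem 3

**Lemma 3.** Let $(\vartheta,Y)$ have a joint density $f$ that is $C^1$ in $\vartheta\in\mathbb R^K$. Fix $v\ne0$, write $\partial_v=\langle v,\nabla_\vartheta\rangle$, and put $J=\mathbb E(\partial_v\log f)^2$. Then, for every measurable $g$ and $\tau>0$,

$$\mathbb P(|g(Y)-\langle v,\vartheta\rangle|\le\tau)\le\tau\sqrt J/|v|^2.$$

*Proof.* For fixed $Y$, the event meets each line parallel to $v$ in a segment of length $2\tau/|v|$. On almost every such line $f$ is integrable. Its supremum on that line is therefore at most $(2|v|)^{-1}\int|\partial_vf|$, where the integral is along the line. Integrating over lines and over $Y$ bounds the probability by $\tau|v|^{-2}\,\mathbb E|\partial_v\log f|$. Apply Cauchy–Schwarz. ∎

**Construction for (a)–(c).** Write $O=[t_0,t_0+\ell]$. For $t\in[0,1]$, put

$$\phi_1(t)=\ell^{-1/2},\qquad \phi_k(t)=\sqrt{2/\ell}\,\cos\big((k-1)\pi(t-t_0)/\ell\big)\quad(k\ge2).$$

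These functions are orthonormal on $O$. Let the $\xi_k$ be centred and uncorrelated, with variances $\lambda_k=k^{-\alpha}$, and put $G=\sum_k\xi_k\phi_k$. The series converges uniformly almost surely, since $\sum k^{-\alpha/2}<\infty$.

Choose a smooth $\psi:[0,1]\to[0,1]$ that vanishes on $O$ and has $\psi(u_*)=1$. For a centred variable $R$ of bounded variance, set

$$X=(1-\psi)G+\psi R.$$

Condition (Lip) holds because $\sum k^{2-\alpha}<\infty$. The eigenpairs on $O$ are $(k^{-\alpha},\phi_k)$, so even the gap condition of [1] holds on $O$. Also

$$\tilde\phi_k=(1-\psi)\phi_k+\psi\,\mathbb E[R\xi_k]/\lambda_k.$$

Thus (Pol) holds whenever the numbers $\mathbb E[R\xi_k]/\lambda_k$ are bounded.

Let $\mathcal K=\{K+1,\dots,2K\}$. In (a) and (b), the law depends on a parameter $\theta\in[-1,1]^{\mathcal K}$. Give its coordinates independent priors with density $\cos^2(\pi s/2)\mathbf 1_{[-1,1]}(s)$. This density is $C^1$ and has Fisher information $\pi^2$. We will show that, averaged over the prior, every estimator satisfies

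$$\mathbb P(|\tilde L(u_*)-L_0(u_*)|\le\tau)\le o(1)+C\tau K^{(\alpha-1)/2}. \tag{17}$$

The same bound then holds for at least one value of $\theta$. This proves the required lower bound with rate $K^{-(\alpha-1)/2}$.

**Proof of (a).** Take the $\xi_k$ independent Gaussian, and let $K=\lceil N^{1/\alpha}\rceil$. Put $R=\zeta+\sum_{\mathcal K}\theta_k\xi_k$, with an independent $\zeta\sim N(0,1)$. Then (Pol) holds and

$$L_0(u_*)=\sum_{k\in\mathcal K}\theta_k\xi_{0k}.$$

*Case $N=m$.* Condition on $\theta$, the training data, and the scores $\xi_{0k}$ with $k\notin\mathcal K$. Apply Lemma 3 with $\vartheta=(\xi_{0k})_{k\in\mathcal K}$ and $v=\theta$. Here

$$J=\sum_{\mathcal K}k^\alpha\theta_k^2+\sum_j\Big(\sum_{\mathcal K}\theta_k\phi_k(t_{0j})\Big)^2.$$

The $\theta_k$ are independent and centred, so $\mathbb EJ\le CK(K^\alpha+m)\le CK^{\alpha+1}$. Also $|\theta|^2\ge cK$ with probability tending to one. This gives (17).

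*Case $N=n$.* Reveal all scores, all measurement errors, and $R_1,\dots,R_n$. These determine the data. Condition on the target's scores and on the errors. Apply Lemma 3 with $\vartheta=\theta$ and $v=(\xi_{0k})_{k\in\mathcal K}$. Then

$$J=\pi^2|v|^2+n\sum_{\mathcal K}\lambda_kv_k^2\le(\pi^2+1)|v|^2.$$

With probability tending to one, $|v|^2\ge cK^{1-\alpha}$. This again gives (17).

**Proof of (b).** Let $K=\lceil n^{1/(2\alpha-1)}\rceil$. For each curve, independently draw standard normals $\zeta,g_1,g_2,\dots$, a uniform sign $\omega$, and a label $\iota$. Let $\mathbb P(\iota=k)=1/n$ for each $k\in\mathcal K$, and let $\iota=0$ otherwise. Put $\xi_k=\sqrt{\lambda_k}\,g_k$ for $k\notin\mathcal K$, and

$$\xi_k=\sqrt{\lambda_k/2}\,\big(g_k+\sqrt n\,\omega\mathbf 1_{\{\iota=k\}}\big)\qquad(k\in\mathcal K).$$

Set $R=(n/K)^{1/4}\omega(\theta_\iota+\zeta)$ if $\iota\ne0$, and $R=0$ otherwise.

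The scores are centred and uncorrelated, with variances $\lambda_k$. We have $\mathbb ER^4\le C$. The non-Gaussian part of $G(t)$ has fourth moment at most $C(K/n)(nK^{-\alpha})^2\le C$. Hence $\sup_t\|X(t)\|_4\le C$.

For $k\notin\mathcal K$ we have $\mathbb E[R\xi_k]=0$. For $k\in\mathcal K$,

$$\mathbb E[R\xi_k]/\lambda_k=c_k\theta_k,\qquad c_k=(nK)^{-1/4}(2\lambda_k)^{-1/2}\asymp1.$$

So (Pol) holds, and $L_0(u_*)=\langle v,\theta\rangle$ with $v_k=c_k\xi_{0k}$.

Reveal all the variables $g_k,\omega,\iota$, all measurement errors, and $R_1,\dots,R_n$. The parameter enters only through the unit-variance Gaussian observations $\theta_{\iota_i}+\zeta_i$, for $i\ge1$ with $\iota_i\ne0$. Each coordinate is observed once on average. Conditionally on the target's variables, Lemma 3 therefore applies with $J=(\pi^2+1)|v|^2$.

With probability tending to one, $\iota_0=0$ and $|v|^2\ge cK^{1-\alpha}$. This proves (17), and $K^{-(\alpha-1)/2}\asymp n^{-(\alpha-1)/(4\alpha-2)}$.

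**Proof of (c).** Take $X=G$ Gaussian, and let $K=\lceil m^{1/\alpha}\rceil$. Condition on the data and on $\xi_{0k}$ for $k>K$. The first $K$ scores of the target are then Gaussian, with precision matrix

$$\Omega=\operatorname{diag}(k^\alpha)_{k\le K}+\Big(\sum_j\phi_k(t_{0j})\phi_l(t_{0j})\Big)_{k,l\le K},\qquad \operatorname{tr}\Omega\le CKm.$$

Let $s_r=t_0+\ell(r-\frac12)/K$ for $r=1,\dots,K$. The discrete cosine matrix $(\sqrt{\ell/K}\,\phi_k(s_r))_{r,k\le K}$ is orthogonal. Hence the precision matrix of the vector $(L_0(s_r))_r=(X_0(s_r))_r$ has trace $(\ell/K)\operatorname{tr}\Omega\le Cm$. At least $K/2$ of its diagonal entries are therefore at most $2Cm/K$.

Each corresponding coordinate has conditional variance at least $\sigma_*^2=K/(2Cm)$ given all the others, and hence given any subset of them. Revealing these coordinates one at a time gives

$$\mathbb P\Big(\max_r|\tilde L(s_r)-L_0(s_r)|\le\sigma_*\sqrt{\log K}\Big)\le\mathbb P\big(|N(0,1)|\le\sqrt{\log K}\big)^{K/2}\to0.$$

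Since $\sigma_*\asymp m^{-(\alpha-1)/(2\alpha)}$, this proves (c).

**Proof of (d).** Now $(\lambda_k,\phi_k)$ are the eigenpairs of the given law. Put $\rho=1/m$, and assume $m$ is large enough that $\rho\le\lambda_1$. By Lemma 2, $A\ge\rho d\ge3\rho/2$, so $A-\rho\ge A/3$. We can therefore choose $u$ and a finite $k_0$ such that

$$\tau:=\sum_{k\le k_0}c_k\tilde\phi_k(u)\ge A/6,\qquad\text{where } c_k=\frac{\rho\lambda_k\tilde\phi_k(u)}{\lambda_k+\rho}.$$

Put $f=\sum_{k\le k_0}c_k\phi_k$ and

$$U=\sum_{k\le k_0}c_k\xi_{0k}/\lambda_k-\sum_jf(t_{0j})\varepsilon_{0j}.$$

Given the design, $U$ is centred and $\operatorname{Cov}(U,Y_{0j})=f(t_{0j})-f(t_{0j})=0$. By Gaussianity, $U$ is then independent of the data.

Let $\mathcal R$ be the conditional risk of $\tilde L(u)$ given the training data and the design. Whenever $\mathcal R$ is finite, the corresponding conditional expectation of $U(L_0(u)-\tilde L(u))$ equals $\tau$. Cauchy–Schwarz gives

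$$\tau^2\le\mathcal R\cdot\mathbb E[U^2\mid\text{design}].$$

The design density is bounded, so

$$\mathbb EU^2\le C\sum_{k\le k_0}c_k^2(\lambda_k^{-1}+m)=C\tau.$$

Markov's inequality now gives $A\le6\tau=O_P(\mathcal R)$. ∎

## 7. Scope and remaining gaps

The upper bounds concern the estimators (1). They do not show that the estimator of [1] attains these rates. The minimax statements refer to the classes in Theorem 3, which do not impose the path and density smoothness conditions in A3 of [1].

Two gaps remain.

1. Under (Dep) and (Pol) without (Kur), the best exponent of $n$ is only located between $\frac{\alpha-1}{4\alpha+2}$ and $\frac{\alpha-1}{4\alpha-2}$.
2. When $n\ll m$, the supremum-norm bound is proved optimal only up to a factor $\sqrt{\log n}$.
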